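\documentclass{article}
\usepackage{a4wide}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{times}

\title{Galois groups $\mathrm{SL}_2(\mathbb{F}_{2^n})$ at almost every prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\eps{\varepsilon}
\newcommand\ov[1]{\overline{#1}}
\newcommand\leg[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that for almost every prime $N$ the 2-torsion of the Jacobian of $X_0(N)/\langle w_N\rangle$ gives a number field with Galois group $\SL_2(\F_{2^n})$, ramified only at $2$ and $N$, where $n$ tends to infinity with $N$. The analogue for odd primes $\ell$ answers a question of Mohyla and Wiese. Behind both results is a Zariski density theorem for Hecke eigenvalues modulo $\ell$, whose proof uses Eichler's trace formula.
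\end{abstract}

\section{Introduction}
Newforms of weight 2 and prime level are the standard experimental source of number fields with Galois group $\SL_2(\F_{2^n})$. Bosman \cite{Bo} obtained a polynomial for $n=4$ from the 2-torsion of the Jacobian of $X_0(137)/\langle w_{137}\rangle$, and computations of Mestre and Wiese at prime level give every $n\leq77$, see \cite{Wi}. These examples were found by computer search, and it was not known that such a search must go on producing larger groups.

Wiese \cite{Wi} did prove that infinitely many $n$ occur over $\Q$. He uses a level divisible by the square of a prime, and puts an element of large order into the inertia group there; see also \cite{DW}. At prime level the inertia group is unipotent, so this method does not apply. Class groups do supply mod 2 eigenforms of prime level with large residue fields, but their images are dihedral (see \cite{KM}), and Wiese explains in \cite{Wi} that his earlier attempts failed because he could not get beyond dihedral images. For odd $\ell$, Mohyla and Wiese \cite[\S1]{MW} single out the open question whether the residue degrees of mod $\ell$ eigenforms of weight 2 and prime level are unbounded at all. We solve both problems, and we do so at almost every prime level.

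Fix a prime $\ell$ and a reduction map $a\mapsto\ov a$ from the algebraic integers onto $\ov\F_\ell$. For a newform $f=\sum a_n(f)q^n$, let $\ov\rho_f:\Gal(\ov\Q/\Q)\to\GL_2(\ov\F_\ell)$ be its semisimple mod $\ell$ representation. For a prime $N$ and a sign $\eps$, let $S^\eps(N)\subset S_2(\Gamma_0(N))$ be the $\eps$-eigenspace of the Atkin--Lehner involution $w_N$.

\begin{theorem}\label{two}
Let $\ell=2$. There is a constant $c>0$ such that for $X$ large enough, all but at most $X\exp(-(\log X)^c)$ primes $N\leq X$ have the following property. For each sign $\eps$ there is a newform $f\in S^\eps(N)$ such that the image of $\ov\rho_f$ is isomorphic to $\SL_2(\F_{2^n})$, with
$$2^n\geq c\log\log X.$$
The corresponding number field is unramified at all primes other than $2$ and $N$, has inertia groups of order $2$ at $N$, and has root discriminant less than $4\sqrt N$.

If $\frac12\leq\theta<1$ and no Dirichlet $L$-function has a zero with real part greater than $\theta$, then one can take $2^n\geq c(\theta)\log X$, with $O(X^{(3+\theta)/4})$ exceptional primes.
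\end{theorem}

\noindent
For $\eps=+$ the representation occurs in the 2-torsion of the Jacobian of $X_0(N)/\langle w_N\rangle$, as in Bosman's example. The hypothesis of the last sentence, with $\theta=7/8$, is the main result of the recent preprint \cite{QRH}. Nothing else below depends on it.

\begin{theorem}\label{odd}
Let $\ell$ be odd. There is a constant $c=c(\ell)>0$ such that for $X$ large enough, all but at most $X\exp(-(\log X)^{1/3})$ primes $N\leq X$ have the following property. For each sign $\eps$ there is a newform $f\in S^\eps(N)$ such that the image of $\ov\rho_f$ contains a conjugate of $\SL_2(\F_{\ell^n})$, with $\ell^n\geq c\log\log X$.
\end{theorem}

\noindent
Serre \cite{Se} used the trace formula to show that Hecke eigenvalues, viewed as real numbers, equidistribute as the level grows. Mohyla and Wiese were looking for an analogue at a finite place. The next theorem gives one, with Zariski density in place of equidistribution.

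\begin{theorem}\label{dense}
Let $\ell$ be any prime and $S$ a finite set of primes. There is a constant $c=c(\ell,S)>0$ such that for $X$ large enough, all but at most $X\exp(-(\log X)^{1/3})$ primes $N\leq X$ have the following property. For each sign $\eps$, no nonzero polynomial over $\ov\F_\ell$ of degree at most $c\log\log X$ vanishes at all the points $(\ov{a_p(f)})_{p\in S}$, where $f$ runs over the newforms in $S^\eps(N)$.
\end{theorem}

\noindent
Our theorems bound $n$ from below but do not prescribe it. In particular, we do not decide whether $\SL_2(\F_{2^n})$ is a Galois group over $\Q$ for every $n$. The bounds are also much smaller than the linear growth of $n$ with $N$ that the data in \cite{MW} suggest.

The idea of the proof is as follows. If all eigenvalues lie in small fields, then some polynomial in the Hecke operators is nilpotent modulo $\ell$, so many traces vanish modulo $\ell$. These traces are sums of class numbers weighted by Legendre symbols modulo $N$. We construct traces in which a chosen Legendre symbol occurs in exactly one term, and each such trace can vanish for at most half of the levels. Section \ref{sectraces} sets up the traces and section \ref{secnonvanishing} proves theorem \ref{dense}. In section \ref{secgroup} we determine the Galois groups. Section \ref{secindividual} gives a criterion that applies to an individual level.

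\section{Computation of the traces}\label{sectraces}
Let $H(D)$ be the Hurwitz class number for positive integers $D\equiv0,3\pmod4$. Put $H(0)=-1/12$, and $H(D)=0$ for all other rational $D$. We use two classical identities. For a prime $p$ and an integer $D\equiv0,3\pmod 4$, the function $h=H$ satisfies
\begin{equation}\label{hecke}
h(p^2D)=\left(p+1-\leg{-D}{p}\right)h(D)-p\,h(D/p^2),
\end{equation}
where the symbol is Kronecker's. For $n\geq1$ we have the Kronecker--Hurwitz relation
\begin{equation}\label{kronecker}
\sum_{t\in\Z}H(4n-t^2)=\sum_{vv'=n}\max(v,v').
\end{equation}

Let $N$ be an odd prime. For a positive integer $D\equiv0,3\pmod4$ write $D=N^{2j}D'$ with $N^2\nmid D'$, and put $H_N(D)=\frac12\left(1-\leg{-D'}{N}\right)H(D')$. Put $H_N(0)=(N-1)/24$, and $H_N(D)=0$ for all other $D$. Then $h=H_N$ satisfies (\ref{hecke}) for $p\neq N$. Write $M(N)=M_2(\Gamma_0(N))$. Eichler's trace formula \cite[Prop.~1.9 and \S5]{Gr} says that for all $n\geq1$
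\begin{equation}\label{eichler}
\Tr(T_n\mid M(N))=\sum_{t\in\Z}H_N(4n-t^2).
\end{equation}
On $M(N)$ we have $T_N=-w_N$ and $T_{nN}=T_nT_N$. Let $M^\eps(N)$ be the $\eps$-eigenspace of $w_N$. Then $M^+(N)=S^+(N)$, while $M^-(N)$ is the sum of $S^-(N)$ and the line spanned by the Eisenstein series. On that line $T_p$ acts as $p+1$ for $p\neq N$.

\medskip\noindent
Let $S$ be a finite set of primes with $2\in S$, and let $E$ be their product. The level $N$ will never lie in $S$. By an \emph{$S$-number} we mean a positive multiple of $E^4$ all of whose prime factors lie in $S$. For an $S$-number $e=\prod p^{j_p}$ define
$$
Y_e=\prod_{p\in S}\left(T_{p^{j_p}}-(p+1)T_{p^{j_p-2}}+p\,T_{p^{j_p-4}}\right)=\sum_{u\mid E^4}y_u\,T_{e/u}.
$$
The integers $y_u$ do not depend on $e$. We have $y_1=1$, and $y_u=0$ unless $u$ is a square. By the usual recursion we regard $Y_e$ as a polynomial in variables $x_p=T_p$ for $p\in S$, independent of $N$. Its factor at $p$ is monic of degree $j_p$. The purpose of $Y_e$ is to remove from (\ref{eichler}) all $t$ that are not prime to $E$.

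\begin{lemma}\label{sieve}
Let $h=H$ or $h=H_N$, and let $n$ be a positive multiple of $E^4$. Then
$$
\sum_{u\mid E^4}y_u\sum_{t\in\Z}h(4n/u-t^2)=\sum_{d\mid E}\mu(d)\sum_{\gcd(t,E)=1}h(4n/d^2-t^2).
$$
\end{lemma}
\begin{proof}
For $b\mid E$ put $A_b(n)=\sum_{\gcd(t,b)=1}h(4n-t^2)$. Let $p\in S$ with $p\nmid b$, and suppose only that $p^4\mid n$. A term of $A_b(n)$ with $t=pt'$ equals $h(p^2D)$, where $D=4n/p^2-t'^2$. If $p\nmid t'$, then $\leg{-D}{p}=1$ and $h(D/p^2)=0$. If $t'=pt''$, then $\leg{-D}{p}=0$ and $D/p^2=4n/p^4-t''^2$. Summing (\ref{hecke}) over $t'$ therefore gives
$$
A_b(n)-(p+1)A_b(n/p^2)+pA_b(n/p^4)=A_{bp}(n)-A_{bp}(n/p^2).
$$
Apply this for each $p\in S$ in turn, starting from $b=1$.
\end{proof}

Call a positive integer $D$ \emph{split} if $D\equiv7\pmod8$ and $\leg{-D}{p}=1$ for all $p\in S$. Every $D=4n/d^2-t^2$ on the right in lemma \ref{sieve} is either negative or split. A split $D$ is not of the form $3k^2$ or $4k^2$, so $H(D)$ is an integer. For $N\nmid D$ put $\iota_N(D)=\frac12\left(1-\leg{-D}{N}\right)\in\{0,1\}$.

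\begin{proposition}\label{trace}
Let $e$ be an $S$-number, let $m\geq1$ be prime to $E$, and let $N>4em$ be prime. For both signs $\eps$ we have
$$
\Tr(Y_eT_m\mid M^\eps(N))=\sum_{d\mid E}\mu(d)\sum_t\iota_N(D)H(D),\qquad D=4em/d^2-t^2,
$$
where $t$ runs over the positive integers prime to $E$ for which $D>0$.
\end{proposition}
\begin{proof}
The trace equals $\frac12\Tr(Y_eT_m\mid M(N))-\frac\eps2\Tr(Y_eT_{mN}\mid M(N))$. We evaluate both parts with (\ref{eichler}) and lemma \ref{sieve}. In the first part $D<N$, so $H_N(D)=\iota_N(D)H(D)$, and pairing $t$ with $-t$ gives the stated sum. In the second part we have $D=4emN/d^2-t^2$ with $0<|t|<N$. Hence $-D$ is a nonzero square modulo $N$, and $H_N(D)=0$.
\end{proof}

\noindent
For example, if $S=\{2\}$ then $Y_{16}=x_2^4-9x_2^2+12$, and its trace on $S^+(N)$ is $4(\iota_N(7)+\iota_N(39)+\iota_N(55))$ for $N>64$. For $N=137$ this equals 4, in agreement with the characteristic polynomial $x^4+3x^3-4x-1$ of $T_2$ given in \cite{Bo}. Since both signs give the same trace, the trace on the whole of $M(N)$ is even. So for $\ell=2$ it is essential to separate the signs.

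\medskip\noindent
A \emph{test operator} is a nonzero finite sum $R=\sum c_eY_e$ over $S$-numbers, with integers $0\leq c_e<\ell$. Its \emph{height} is the largest $e$ with $c_e\neq0$. We say that $R$ \emph{vanishes} on a Hecke-stable subspace $V\subset M(N)$ if all its eigenvalues on $V$ reduce to $0$ in $\ov\F_\ell$. In that case $\Tr(RT_m\mid V)$ reduces to $0$ for every $m$.

\begin{lemma}\label{multiple}
Let $P\in\F_\ell[x_p:p\in S]$ be nonzero, of degree at most $\delta$ in each variable, and let $s=\#S$. Then the reduction of some test operator of height at most $E^{s(\delta+4)}$ is a multiple of $P$. If $P=\prod_pP_p(x_p)$, one can take the height to be at most $\prod_{p\in S}p^{\deg P_p+4}$.
\end{lemma}
\begin{proof}
Put $J=s(\delta+4)+1$. The polynomials of degree less than $J$ in each variable form a space of dimension $J^s$. The $Y_e$ in it are linearly independent and span a subspace of dimension $(J-4)^s$. The multiples of $P$ in it form a subspace of dimension at least $(J-\delta)^s$. By Bernoulli's inequality these two dimensions add up to more than $J^s$, so the subspaces intersect nontrivially. For the second statement, apply the same count in one variable to each $P_p$ and take the product.
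\end{proof}

\section{Verification of the non-vanishing}\label{secnonvanishing}
Call $D$ \emph{good} if it is split and $\ell\nmid H(D)$. For a prime $r$, let $D_r$ be the smallest good $D$ for which $\ord_r(D)$ is odd, with $D_r=\infty$ if there is none. Let $\nu(y)$ be the number of primes $r$ with $D_r\leq y$.

\subsection{Isolation of one Legendre symbol}
\begin{lemma}\label{isolate}
Let $R$ be a test operator of height $e_0$, put $B=e_0^5$, and let $r>B$ be a prime with $D_r<\infty$. There are an integer $m$ prime to $E$ with $D_r<4e_0m<D_r+B$ and integers $b_D$ such that for all primes $N>4e_0m$ and both signs
$$
\Tr(RT_m\mid M^\eps(N))\equiv\sum_Db_D\,\iota_N(D)\pmod\ell.
$$
The sum runs over a set of good $D<4e_0m$ that does not depend on $N$. It contains $D_r$, with $\ell\nmid b_{D_r}$, and $\ord_r(D)$ is even for all its other members.
\end{lemma}
\begin{proof}
As $D_r$ is split, $4e_0-D_r$ is the square of a unit in $\Z_p$ for every $p\in S$. So we can choose $t_0$ prime to $E$ with
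$$
t_0^2\equiv4e_0-D_r\pmod{4e_0E},\qquad0<t_0<4e_0E.
$$
Then $m=(D_r+t_0^2)/4e_0$ is congruent to 1 modulo $E$. From $e_0\geq E^4\geq8E$ we get $e_0t_0^2<B<r\leq D_r$.

By proposition \ref{trace}, the trace is a sum of terms $c_e\mu(d)H(D)\iota_N(D)$ with $D=4em/d^2-t^2$. Modulo $\ell$ only the good $D$ contribute. The triple $(e,d,t)=(e_0,1,t_0)$ gives $D=D_r$, with coefficient $c_{e_0}H(D_r)\not\equiv0\pmod\ell$. Consider any other triple. If $(e,d)\neq(e_0,1)$, then
$$
D<4(e_0-1)m=(1-1/e_0)(D_r+t_0^2)<D_r.
$$
If $(e,d)=(e_0,1)$, then $D=D_r+t_0^2-t^2$, so either $D<D_r$ or $0<D-D_r<r$. A good $D<D_r$ has even $\ord_r(D)$ by the definition of $D_r$. If $0<D-D_r<r$, then $r\nmid D$.
\end{proof}

\subsection{The supply of class numbers}
We need many primes $r$ for which $D_r$ is small. We use Linnik's theorem in the following form \cite[Cor.~18.8]{IK}: there is an absolute constant $L$ such that, for $M\geq2$ and $y\geq M^L$, every invertible residue class modulo $M$ contains at least $\sqrt y$ primes up to $y$.

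\begin{proposition}\label{supply}
If $\ell=2$, then $\nu(y)\geq\sqrt y$ for $y\geq(4E)^L$. If $\ell$ is odd, then $\nu(y)\gg_{\ell,S}\sqrt y/\log y$ for $y$ large enough.
\end{proposition}

\noindent
For odd $\ell$ this is close to results of Wiles \cite{Wil} and Beckwith \cite{Be}. Those impose conditions on the split primes, so we include a proof. Its first step adapts Hartung's use of (\ref{kronecker}) in \cite{Ha}. Its second step follows the use of Sturm's bound by Kohnen and Ono \cite{KO}.

\begin{proof}
Let $\ell=2$. A prime $r\equiv-1\pmod{4E}$ is split, and $H(r)$ is odd by genus theory. Hence $D_r=r$, and Linnik's theorem gives the bound. From now on let $\ell$ be odd.

\smallskip\noindent
\emph{Step 1: infinitely many $D_r$ are finite.} It suffices to show that the fields $\Q(\sqrt{-D})$ with $D$ good are not confined to a finite set $\mathcal K$ of imaginary quadratic fields. Take a large prime $r_1>E^4$ that is congruent to $-1$ modulo $\ell$ and modulo the discriminants of all fields in $\mathcal K$. It is inert in each of these fields. Choose a residue $b\not\equiv0,-E^4\pmod\ell$. By the prime number theorem for progressions there are primes $r_2\equiv r_2'\equiv b\pmod\ell$ with
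$$
\tfrac12E^4r_1<r_2<E^4r_1<r_2'.
$$
Put $n=E^4r_1r_2$ and $n'=E^4r_1r_2'$. Let $\Lambda(n)$ be the quantity in lemma \ref{sieve} for $h=H$. By (\ref{kronecker}),
$$
\Lambda(n)=\sum_{u\mid E^4}y_u\sum_{vv'=n/u}\max(v,v').
$$
An unordered factorisation of $n/u$ has the form $\{wr_1r_2,\,w'\}$ or $\{wr_1,\,w'r_2\}$, with $ww'=E^4/u$. In the first form $wr_1r_2$ is the larger factor. In the second form $w'r_2$ is the larger factor unless $u=1$ and $w=E^4$, because in all other cases $w/w'\leq E^4/4$. For $n'$ the same description holds without this exception. Since $r_2\equiv r_2'\pmod\ell$, we find
$$
\Lambda(n')-\Lambda(n)\equiv2(r_2'-E^4r_1)\equiv2(b+E^4)\not\equiv0\pmod\ell.
$$
By lemma \ref{sieve} there is a good $D=4n''/d^2-t^2$ with $n''\in\{n,n'\}$ and $d\mid E$. The norm of the algebraic integer $(t+\sqrt{-D})/2$ is exactly divisible by $r_1$. So $r_1$ is not inert in $\Q(\sqrt{-D})$, and this field is not in $\mathcal K$.

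\smallskip\noindent
\emph{Step 2: $D_r\leq4E^7r^2$ for a set of primes $r$ of positive density.} This implies the proposition. Put $Y=Y_{E^4}$. By step 1 we can fix a prime $r_0>E^{20}$ with $D_{r_0}<\infty$. Let $m_0$ be the integer that lemma \ref{isolate} attaches to $Y$ and $r_0$. Consider the primes $r>4E^4m_0$ modulo which $r_0$ is a non-square, while $-1$ and all other primes up to $4E^4m_0$ are squares. They have positive density.

For such an $r$ and $D\leq4E^4m_0$, we have $\iota_r(D)=1$ exactly when $\ord_{r_0}(D)$ is odd. Lemma \ref{isolate} and proposition \ref{trace}, together with $4E^7<r_0$, now give
\begin{equation}\label{seed}
\Tr(YT_{m_0}\mid M(r))\not\equiv0\pmod\ell,\qquad\Tr(YT_m\mid M(r))=0\quad(m\leq E^3,\ \gcd(m,E)=1).
\end{equation}
Consider the series
$$
\phi=\sum_{n\geq1,\ \gcd(n,E)=1}\Tr(YT_rT_n\mid M(r))\,q^n\in\Z[[q]].
$$
It arises from a linear combination of the eigenforms in $M(r)$ by deleting the terms with $\gcd(n,E)>1$. Hence $\phi\in M_2(\Gamma_0(rE^2))$. As $T_r^2=1$, its coefficient at $n=mr$ is $\Tr(YT_m\mid M(r))$ for $m$ prime to $E$. So $\phi\not\equiv0\pmod\ell$ by (\ref{seed}).

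By Sturm's theorem \cite[Thm.~1]{St}, the coefficient at some $n\leq[\SL_2(\Z):\Gamma_0(rE^2)]/6\leq E^3r$ is not divisible by $\ell$. The second part of (\ref{seed}) shows that $r\nmid n$. By (\ref{eichler}) and lemma \ref{sieve}, this coefficient equals
$$
\sum_{d\mid E}\mu(d)\sum_{\gcd(t,E)=1}H_r(D),\qquad D=4E^4rn/d^2-t^2.
$$
The terms with $r\nmid t$ are zero. In the other terms with $D>0$ we have $\ord_r(D)=1$ and $H_r(D)=H(D)/2$. One of these $D$ must be good, so $D_r\leq4E^7r^2$.
\end{proof}

\subsection{Counting the exceptional levels}
For $y\geq2$, a \emph{sign vector} is a map $\chi$ from the set consisting of $-1$ and the primes up to $2y$ to $\{\pm1\}$. We extend it multiplicatively. The sign vectors form a group, and the \emph{density} of a set of them is its proportion in this group. A prime $N>2y$ has the sign vector $\chi_N=\leg{\cdot}{N}$.

Put $Q=4\prod_{p\leq2y}p\leq4^{2y+1}$. By quadratic reciprocity, $N\mapsto\chi_N$ is given by a surjective homomorphism from $(\Z/Q\Z)^*$ to the group of sign vectors. Let $\Sigma$ be a set of density $\eta$, and let $\pi_\Sigma(X)$ count the primes $N\leq X$ with $N\leq2y$ or $\chi_N\in\Sigma$. Counting all integers in the relevant classes modulo $Q$ gives $\pi_\Sigma(X)\leq2y+\eta(X+Q)$. Thus for $X$ large enough
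\begin{equation}\label{count}
\pi_\Sigma(X)\leq\log X+2\eta X\qquad\text{if }y=\tfrac14\log X.
\end{equation}
Under the zero-free hypothesis of theorem \ref{two}, the explicit formula gives $\sum_{N\leq X}\psi(N)\ll X^\theta\log^2(QX)$ for the sum over primes of a nontrivial character $\psi$ modulo $Q$. Orthogonality of characters then shows that
\begin{equation}\label{countRH}
\pi_\Sigma(X)\ll\eta X+X^\theta y^2\qquad\text{if $\Sigma$ is a subgroup and }y\geq\log X.
\end{equation}

\begin{proposition}\label{rare}
Suppose that $y$ exceeds a suitable absolute constant and that $\nu(y)\geq y^{9/20}$. Let $R$ be a test operator of height at most $y^{1/100}$. There is a set $\Sigma_R$ of sign vectors, of density at most $2^{-y^{3/8}}$, that contains $\chi_N$ for every prime $N>2y$ such that $R$ vanishes on $M^+(N)$ or on $M^-(N)$. If $\ell=2$, then $\Sigma_R$ is a subgroup.
\end{proposition}
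\begin{proof}
Let $B\leq y^{1/20}$ be as in lemma \ref{isolate}. At least $\nu(y)-B$ primes $r>B$ have $D_r\leq y$, and an integer up to $y$ is divisible by at most $\log y$ such primes. So we can select $r_1,\ldots,r_k$ among them with
$$
D_{r_{i+1}}\geq D_{r_i}+B,\qquad k\geq\frac{\nu(y)-B}{B\log y}\geq y^{3/8}.
$$
For each $i$, take the coefficients $b_D$ that lemma \ref{isolate} attaches to $r_i$, and put
$$
\Psi_i(\chi)=\sum_Db_D\,\frac{1-\chi(-D)}2\in\F_\ell.
$$
Let $\Sigma_R$ be the set of common zeros of $\Psi_1,\ldots,\Psi_k$. By that lemma it contains the required $\chi_N$.

Changing only $\chi(r_i)$ changes $\Psi_i(\chi)$ by $\pm b_{D_{r_i}}\neq0$. For $j>i$, every $D$ in $\Psi_i$ is good and smaller than $D_{r_j}$, so $\Psi_i$ does not depend on $\chi(r_j)$. Hence, once all other signs are fixed, the equations $\Psi_i=0$ successively determine $\chi(r_1),\ldots,\chi(r_k)$. The density of $\Sigma_R$ is therefore at most $2^{-k}$. If $\ell=2$, each $\Psi_i$ is a homomorphism.
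\end{proof}

\begin{proof}[Proof of theorem \ref{dense}]
We may enlarge $S$ so that $2\in S$. Put $y=\frac14\log X$. For large $X$ we have $\nu(y)\geq y^{9/20}$ by proposition \ref{supply}.

Suppose that $N>2y$ and that a nonzero polynomial $P$ of degree at most $c\log\log X$ vanishes at all the points coming from $S^\eps(N)$. The newforms in $S^\eps(N)$ are permuted by $\Gal(\ov\Q/\Q)$, so this set of points is stable under Frobenius. We may therefore take $P$ to have coefficients in $\F_\ell$. The polynomial $(x_2-3)P$ also vanishes at the point coming from the Eisenstein series. If $c$ is small enough, lemma \ref{multiple} turns it into a test operator $R$ of height at most $y^{1/100}$ that vanishes on $M^\eps(N)$.

There are at most $\ell^{\,y^{1/100}}$ test operators of such height. By proposition \ref{rare}, $\chi_N$ lies in a fixed set of density at most $\ell^{\,y^{1/100}}2^{-y^{3/8}}$. As $3/8>1/3$, the theorem follows from (\ref{count}).
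\end{proof}

\section{Verification of the Galois group}\label{secgroup}
Let $f$ be a newform of weight 2 for $\Gamma_0(N)$, with $N>\max(\ell,3)$ prime. The representation $\ov\rho_f$ is unramified outside $\ell N$. For $p\nmid\ell N$, the matrix $\ov\rho_f(\Frob_p)$ has trace $\ov{a_p(f)}$ and determinant $p$. Inertia at $N$ acts unipotently, because $J_0(N)$ is semistable. We use Dickson's classification of the finite subgroups of $\PGL_2(\ov\F_\ell)$, see \cite[II.8.27]{Hu}. Images of semistable representations are studied in detail in \cite{Ri}; we need only the two lemmas below.

Let $g_n\in\F_\ell[x]$ be the product of all monic irreducible polynomials of degree at most $n$. Then $\deg g_n<2\ell^n$, and $g_n(a)\neq0$ exactly when $a$ has degree greater than $n$ over $\F_\ell$.

\subsection{Odd characteristic}
\begin{lemma}\label{imageodd}
Let $\ell$ be odd and let $n$ be large enough in terms of $\ell$. If $g_n\big(\ov{a_2(f)}^{\,2}\big)\neq0$, then the image of $\ov\rho_f$ contains a conjugate of $\SL_2(\F_{\ell^{n'}})$ for some $n'>n$.
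\end{lemma}
\begin{proof}
Let $G$ be the projective image. The element $u=\ov{a_2(f)}^{\,2}/2$ has degree greater than $n$. It equals $\zeta+\zeta^{-1}+2$, where $\zeta$ is the ratio of the eigenvalues of $\ov\rho_f(\Frob_2)$. So $\#G$ tends to infinity with $n$.

Suppose that $\ell\nmid\#G$. Then $\ov\rho_f$ is unramified outside $\ell$ and tame at $\ell$, and $G$ is cyclic, dihedral or of order at most 60. In the first two cases the field with group $G$ lies in the ray class field of modulus $\ell\infty$ of either $\Q$ or the quadratic subfield of $\Q(\zeta_\ell)$. So $\#G$ is bounded in terms of $\ell$, a contradiction.

Hence $\ell\mid\#G$, and the semisimple representation $\ov\rho_f$ is irreducible. By Dickson's classification we may assume that $G$ is $\PSL_2(\F_{\ell^{n'}})$ or $\PGL_2(\F_{\ell^{n'}})$. Then $u\in\F_{\ell^{n'}}$, so $n'>n$. The commutator subgroup of the image lies in $\SL_2(\F_{\ell^{n'}})$ and maps onto $\PSL_2(\F_{\ell^{n'}})$. It is therefore all of $\SL_2(\F_{\ell^{n'}})$.
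\end{proof}

\begin{proof}[Proof of theorem \ref{odd}]
Let $c$ be the constant of theorem \ref{dense} for $S=\{2\}$, and take $n$ maximal with $4\ell^n\leq c\log\log X$. Apply that theorem to $g_n(x_2^2)$, and then apply lemma \ref{imageodd}. We obtain $\ell^{n'}\geq\ell^{n+1}>\frac c4\log\log X$.
\end{proof}

\subsection{Characteristic two}
Here a large trace field is not enough, because of the dihedral representations. We exclude them with one extra prime.

\begin{lemma}\label{imagetwo}
Let $\ell=2$ and let $p\equiv1\pmod8$ be a prime with $\leg pN=-1$. Suppose that $\ov{a_p(f)}\neq0$ and $g_n\big(\ov{a_3(f)}\big)\neq0$. Then the image of $\ov\rho_f$ is isomorphic to $\SL_2(\F_{2^{n'}})$ for some $n'>n$, and the image of inertia at $N$ has order $2$.
\end{lemma}
\begin{proof}
The image lies in $\SL_2(\ov\F_2)$. If $\ov\rho_f$ were reducible, it would be a sum of characters of odd order unramified outside 2. These are trivial, which contradicts $\ov{a_p(f)}\neq0$. So $\ov\rho_f$ is irreducible. By Tate's theorem \cite{Ta}, no irreducible two-dimensional mod 2 representation of $\Gal(\ov\Q/\Q)$ is unramified outside 2. Hence the image of inertia at $N$ is nontrivial. Being unipotent and tame, it has order 2.

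By Dickson's classification, the image is either dihedral of twice an odd order or conjugate to some $\SL_2(\F_{2^{n'}})$. In the dihedral case, the quadratic field fixed by the subgroup of odd order is ramified at $N$ and unramified outside $2N$. So it is $\Q(\sqrt{\pm N})$ or $\Q(\sqrt{\pm2N})$. The prime $p$ is inert in all four of these fields. Then $\ov\rho_f(\Frob_p)$ is an involution and has trace 0, a contradiction. Finally, $\ov{a_3(f)}\in\F_{2^{n'}}$ gives $n'>n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{two}]
Put $y=\frac14\log X$ for the first statement, and $y=X^{(1-\theta)/4}$ for the last one. Put $z=y^\kappa$, where $\kappa=\min(1/1000,1/(2L))$. Let $\mathcal P$ be the set of primes $p\equiv1\pmod8$ up to $z$. For large $X$ it has at least $\sqrt z$ elements. So the sign vectors that are trivial on $\mathcal P$ form a subgroup $\Sigma_0$ of density at most $2^{-\sqrt z}$.

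Take $n$ maximal with $3^{2^{n+1}}\leq z$, so that $2^n\gg\log y$. For $p\in\mathcal P$ we work with $S=\{2,3,p\}$. Since $(24p)^L\leq y$, proposition \ref{supply} gives $\nu(y)\geq\sqrt y$. By the second part of lemma \ref{multiple}, there is a test operator $R_p$ that is a multiple of $g_n(x_3)\,x_p$ modulo 2 and has height at most $6^4z^6\leq y^{1/100}$. Proposition \ref{rare} attaches to it a subgroup $\Sigma_p$ of density at most $2^{-y^{3/8}}$.

Let $N>2y$ be a prime such that $\chi_N$ lies neither in $\Sigma_0$ nor in any $\Sigma_p$. Choose $p\in\mathcal P$ with $\leg pN=-1$. For each sign, $R_p$ does not vanish on $M^\eps(N)$. So $M^\eps(N)$ contains a normalised eigenform $f$ with $g_n\big(\ov{a_3(f)}\big)\,\ov{a_p(f)}\neq0$. It is not the Eisenstein series, as $p+1$ is even. By lemma \ref{imagetwo}, the image of $\ov\rho_f$ is $\SL_2(\F_{2^{n'}})$ with $2^{n'}\gg\log y$, and inertia at $N$ has order 2.

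By (\ref{count}), the number of primes that we have excluded is at most
$$
\log X+2X\left(2^{-\sqrt z}+z\,2^{-y^{3/8}}\right)\leq X\exp(-(\log X)^c)
$$
for a suitable $c>0$. Under the zero-free hypothesis we apply (\ref{countRH}) to each of the at most $z+1$ subgroups instead. This gives $O(X^\theta y^3)=O(X^{(3+\theta)/4})$ exceptions.

It remains to bound the root discriminant. The field cut out by $\ov\rho_f$ lies in $\Q(J_0(N)[2])$, and $J_0(N)$ has good reduction at 2. By Fontaine's bound \cite{Fo}, the different of this field has valuation less than $2$ at the primes above 2, where $v(2)=1$. The prime $N$ contributes a factor $\sqrt N$. So the root discriminant is less than $4\sqrt N$.
\end{proof}

\section{Which individual levels work?}\label{secindividual}
The counting argument does not tell us whether a given level is exceptional. For odd $\ell$, the Atkin--Lehner term that disappeared in proposition \ref{trace} gives a sufficient condition, together with a better bound.

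\begin{theorem}\label{single}
Let $\ell$ be odd. There is a constant $c=c(\ell)>0$ such that the following holds for every sufficiently large prime $N$. Suppose that $\ell\nmid H(aN)$ for at least one positive integer $a\leq\sqrt N$ with $aN\equiv7\pmod8$. Then there is a newform $f\in S_2(\Gamma_0(N))$ such that the image of $\ov\rho_f$ contains a conjugate of $\SL_2(\F_{\ell^n})$, with $\ell^n\geq c\log N$.
\end{theorem}
\begin{proof}
Let $S=\{2\}$ and take $n$ maximal with $2^{4\ell^n+4}\leq N^{1/(10L)}$. By lemma \ref{multiple}, there is a test operator $R=\sum c_eY_e$ of height $e_0\leq N^{1/(10L)}$ that is a multiple of $g_n(x_2^2)$ modulo $\ell$.

Since $aN\equiv7\pmod 8$, the congruences
$$
ar^2\equiv4e_0-N\pmod{8e_0},\qquad r\equiv-1\pmod\ell
$$
hold for all $r$ in some invertible class modulo $8\ell e_0$. By Linnik's theorem this class contains at least $N^{1/10}$ primes $r\leq N^{1/5}$. Choose one that does not divide $a$. Then $ar^2<N$, and $m=(N+ar^2)/4e_0$ is an odd integer. By (\ref{eichler}) and lemma \ref{sieve},
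$$
\Tr(RT_{mN}\mid M(N))=\sum_ec_e\sum_{d\mid2}\mu(d)\sum_{t\text{ odd}}H_N(4emN/d^2-t^2).
$$
A term can be nonzero only if $N\mid t$, and this requires $4em/d^2>N$. If $(e,d)\neq(e_0,1)$, then $4em/d^2\leq(N+ar^2)/2<N$. So only $(e,d,t)=(e_0,1,\pm N)$ remains. By (\ref{hecke}) the trace equals
$$
c_{e_0}H(aNr^2)=c_{e_0}\left(r+1-\leg{-aN}{r}\right)H(aN)\equiv\pm c_{e_0}H(aN)\not\equiv0\pmod\ell.
$$
Thus $g_n\big(\ov{a_2(f)}^{\,2}\big)\neq0$ for some normalised eigenform $f\in M(N)$. It is a cusp form, because $g_n(9)=0$ in $\F_\ell$. Now apply lemma \ref{imageodd}.
\end{proof}

\noindent
We expect the class number condition in theorem \ref{single} to hold for every large $N$, but we have not proved this.

\end{document}
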